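# Time-dependent coefficients of wave equations on CTA manifolds: uniqueness with an arbitrary transversal manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Saksala and Yan proved that partial Cauchy data determine a continuous time-dependent potential on a conformally transversally anisotropic (CTA) manifold. They assumed that the potential is known on the boundary and that the attenuated ray transform of the transversal manifold is injective. We remove both assumptions and allow bounded potentials. From the same data we also determine an arbitrary Lipschitz first-order term up to gauge, which answers a question of theirs. The results hold more generally for conformal multiples of warped products, and for the potential they have local versions.

## 1. Introduction

### 1.1. Setting

Let $(M_0,g_0)$ be a smooth closed connected Riemannian manifold of dimension $n-1\ge2$. Write $x=(x_1,x')\in\mathbb R\times M_0$ and $\pi(x)=x'$. Let $M\subset\mathbb R\times M_0$ be a compact domain with smooth boundary, and assume
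$$
\pi(M)\ne M_0,\qquad g=c(x)\big(dx_1^2+\rho(x_1)^2g_0\big),\tag{1}
$$
where $c,\rho$ are smooth and positive.

The CTA manifolds of [LSY1] have $\rho=1$ and a transversal manifold with boundary. Embedding the latter in a closed manifold gives (1).

Fix $T>0$, and put $Q=(0,T)\times M^{\rm int}$ and $\Sigma=(0,T)\times\partial M$. Let $\nu$ be the outward unit normal. Let $U',V'\subset\partial M$ be open neighbourhoods of $\{\partial_\nu x_1\ge0\}$ and $\{\partial_\nu x_1\le0\}$ respectively. Put $U=(0,T)\times U'$ and $V=(0,T)\times V'$.

For a complex one-form $A=A_0\,dt+A'$ of class $W^{1,\infty}(Q)$ and a complex $q\in L^\infty(Q)$, set
$$
P_{A,q}=c^{-1}(\partial_t+A_0)^2-g^{jk}(\nabla_j+A'_j)(\nabla_k+A'_k)+q.
$$
Given $f\in C_c^\infty(U)$ and $h\in C_c^\infty(M^{\rm int})$, let $u$ be the finite-energy solution of
$$
P_{A,q}u=0,\qquad u|_\Sigma=f,\qquad u|_{t=0}=0,\qquad\partial_tu|_{t=0}=h.
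$$
Our data are
$$
\Lambda_{A,q}(f,h)=\big((\partial_\nu+A'(\nu))u|_V,\ u|_{t=T}\big).
$$
The Cauchy data set $\mathcal C_{g,q}$ of [LSY1] is the graph of $\Lambda_{0,q}$ extended to rougher inputs (see [KO, §3]). Equality of those sets therefore implies equality of our maps.

### 1.2. Previous results

The best previous results for this problem concern $\rho=1$.

* Kian [K] determined $q\in L^\infty$, with $A=0$, in Euclidean domains. Kian and Oksanen [KO] did so when the transversal manifold is simple.
* Liu, Saksala and Yan [LSY1] replaced simplicity by their *Assumption 1*: the attenuated geodesic ray transform of the transversal manifold is injective for all small attenuations. They require $A=0$, $q_j\in C(\overline Q)$, and $q_1=q_2$ on $\partial Q$.
* In [LSY2] they also determined a Lipschitz damping coefficient. This requires Assumption 1, agreement of the coefficients on $\partial Q$, and more data: Dirichlet inputs on all of $\Sigma$ and arbitrary $u|_{t=0}$.

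Both [LSY1] and [LSY2] state the global recovery of a one-form and a potential from partial Cauchy data as an open problem. The 2026 results for parabolic equations on CTA manifolds [LP, ZDJ] still assume injectivity of the transversal transform.

With full lateral data, [FIKO] recovers $(A,q)$ up to gauge on a subset of $Q$, assuming injectivity of the geodesic ray transform of $M$. The results [AFO1, AFO2] recover $q$ from full data under curvature bounds or near Minkowski geometry.

Assumption 1 is a real restriction. It fails for every surface containing a flat cylindrical neck: take a mean-zero function of the height along the neck. It also fails for spherical caps larger than a hemisphere: take an odd function supported near the equator.

### 1.3. New results

**Theorem 1.** *Assume (1), and let $T>0$. Let $A_1,A_2\in W^{1,\infty}(Q)$ and $q_1,q_2\in L^\infty(Q)$. Then $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$ if and only if*
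$$
q_1=q_2\quad\text{and}\quad A_2=A_1+d\psi\quad\text{for some }\psi\in W^{2,\infty}(Q)\text{ with }\psi|_{\partial Q}=0.
$$

Three special cases are worth recording.

1. For $\rho=1$ and $A_j=0$, the theorem of [LSY1] holds on **every** CTA manifold, for bounded potentials, without boundary agreement.
2. A damping term $a\partial_t$ corresponds to $A=\frac12ca\,dt$, with a change of $q$ determined by $a$. Here $\psi$ has zero spatial gradient and vanishes on $\Sigma$, so $\psi=0$. Thus the theorem of [LSY2] holds without Assumption 1 or boundary agreement, and with less data.
3. For $c=1$, the theorem applies to the standard wave operator of a warped product $dx_1^2+\rho(x_1)^2g_0$. No convexity, non-trapping or conjugate point condition is imposed.

For the local result, take an open interval $J$ and an open set $\Omega\subset M_0$, and put
$$
W=\{(t,x)\in\overline Q:\ t+x_1\in J,\ x'\in\Omega\}.
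$$
Let $\Lambda^W_{A,q}$ be the restriction of the data to inputs supported in $W$ and outputs observed in $W$. Here $h$ is regarded as a function on $\{t=0\}$.

**Theorem 2.** *Let $\Omega$ be connected and not contained in $\pi(M)$. Suppose that*
$$
J=\mathbb R\qquad\text{or}\qquad J\subset\big(\max_Mx_1,\ T+\min_Mx_1\big).
$$
*If $\Lambda^W_{A,q_1}=\Lambda^W_{A,q_2}$, then $q_1=q_2$ almost everywhere in $W$.*

In the second case $W$ meets neither $\{t=0\}$ nor $\{t=T\}$, so only lateral data with zero initial conditions are used. In particular, the partial Dirichlet-to-Neumann map from $U$ to $V$ determines $q$ for $L<t<T-L$, where $L=\max_Mx_1-\min_Mx_1$.

### 1.4. Method

We use only light rays close to the null lines $\{t+x_1=\text{const},\ x'=\text{const}\}$. These rays barely move in $M_0$, so the global behaviour of its geodesics is irrelevant. We expand the light ray transform in the transversal momentum $\xi$, *modulo $|\xi|^2$*. The moments of the unknown coefficient then satisfy decoupled, iterated conformal Killing equations on $M_0$, and these have unique continuation.

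Some ingredients have precedents. Differentiating a ray transform to obtain moments is classical [Str], and a related device is used on CTA manifolds in [DKLS]. Salo [Sa, Theorem 1.3] observed, by a different argument, that a product structure can force injectivity of the Riemannian ray transform. The reduction to light rays by geometric optics goes back to Stefanov [Ste]. We take the use of time-reflected waves from [KO].

### 1.5. Reduction to $c=1$

Put $k=(n-2)/4$. The operator $c^{k+1}P_{A,q}c^{-k}$ has the same form as $P_{A,q}$, with conformal factor $1$, the same $A$, and potential $c(q-c^k\Delta_gc^{-k})$. The substitution $u\mapsto c^ku$ changes the data in a known, local way that does not depend on $(A,q)$. We therefore assume $c=1$ from now on.

## 2. Inverting the light ray transform near one direction

### 2.1. A unique continuation lemma

Identify symmetric $m$-tensors on $M_0$ with functions $F(y,\xi)$ on $TM_0$ that are homogeneous polynomials of degree $m$ in $\xi$. Each has a unique decomposition $F=[F]+|\xi|^2G$, where $[F]$ is trace-free, that is, harmonic in $\xi$.

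Let $X$ be the geodesic vector field on $TM_0$. It acts on tensors as the symmetrized covariant derivative, and $X|\xi|^2=0$.

We use the following theorem of Dairbekov and Sharafutdinov [DS, Theorem 1.3].

> On a connected Riemannian manifold of dimension at least two, a smooth trace-free symmetric tensor field $F$ with $[XF]=0$ that vanishes on a nonempty smooth hypersurface vanishes identically.

**Lemma 3.** *Let $\Omega\subset M_0$ be connected and open. Let $F$ be a distribution or a distributional one-form on $\Omega$ that vanishes on a nonempty open subset. If $[X^kF]=0$ for some $k\ge0$, then $F=0$.*

*Proof.* We may assume $F$ is real. The operator $G\mapsto[XG]$ on trace-free tensors has injective principal symbol. Indeed, suppose $\theta\neq0$ is a real covector and $|\xi|^2$ divides $\theta(\xi)G(\xi)$. Since $\dim M_0\ge2$, the polynomial $|\xi|^2$ is irreducible over $\mathbb R$. It therefore divides $G$, and so $G=0$. By elliptic regularity, trace-free distributional solutions of $[XG]=0$ are smooth.

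Put $F_j=[X^jF]$. Since $X|\xi|^2=0$, we have $F_{j+1}=[XF_j]$. Each $F_j$ vanishes on an open set, so the quoted theorem shows that $F_{j+1}=0$ implies $F_j=0$. Descending from $F_k=0$ gives $F_0=0$. Finally $F_0=F$, because $F$ has degree at most one. ∎

### 2.2. The transform

On $\mathbb R^2\times M_0$ use the coordinates $(\tau,v,x')$, where
$$
\tau=t+x_1,\qquad v=-x_1,
$$
and regard $\rho$ as a function of $v$. Fix $R$ with $M\subset\{|v|<R\}$. For $|v|\le R$ and small $\eta\in\mathbb R$, define
$$
\mu(v,\eta)=\sqrt{1-\eta\rho(v)^{-2}},\qquad
S(v,\eta)=\int_0^v\frac{dv'}{\rho^2\mu},\qquad
D(v,\eta)=\int_0^v\Big(\frac1\mu-1\Big)dv'.
$$
Then
$$
D(v,0)=0,\qquad \partial_vD=\frac{\eta}{\rho^2\mu(1+\mu)},\tag{2}
$$
and $\sigma(v):=S(v,0)$ satisfies $\sigma'>0$. For $\xi\in T_yM_0$ put
$$
\Phi_{\xi,\eta}(\tau,v,y)=\big(\tau+D(v,\eta),\ v,\ \exp_y(S(v,\eta)\xi)\big).
$$
When $\eta=|\xi|^2$, the curve $v\mapsto\Phi_{\xi,\eta}(\tau,v,y)$ is a light ray, as we check in Section 4.

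Let $J$ be an open interval, let $\Omega\subset M_0$ be connected and open, and let $\Omega_0\subset\Omega$ be nonempty and open. Call a distribution or distributional one-form on $J\times(-R,R)\times\Omega$ *admissible* if it vanishes over $\Omega_0$ and for $|v|>R'$, for some $R'<R$.

Over a small open set $O\Subset J\times\Omega$, choose an orthonormal frame of $TM_0$, so that $\xi\in\mathbb R^{n-1}$. Since $\Phi_{0,0}$ is the identity, $\Phi_{\xi,\eta}$ is a diffeomorphism of $\{(\tau,y)\in O,\ |v|<R\}$ onto its image for small $(\xi,\eta)$. For an admissible scalar $f$, an admissible one-form $B$ and a smooth weight $\alpha(v,\eta)$, we can therefore define
$$
H_\alpha f(\xi,\eta)=\int\alpha(v,\eta)\,\Phi_{\xi,\eta}^*f\,dv,\qquad
HB(\xi,\eta)=\int(\Phi_{\xi,\eta}^*B)(\partial_v)\,dv
$$
in $\mathcal D'(O)$.

Pair these with a test function and move $\Phi_{\xi,\eta}$ onto the test function by a change of variables. This shows that they are smooth in $(\xi,\eta)$. It also shows that their Taylor coefficients depend continuously on $f$ and $B$, when the $v$-supports stay in a fixed compact set. Formulas for those coefficients may thus be checked on smooth $f$ and $B$.

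The light ray transforms are
$$
I_\alpha f(\xi)=H_\alpha f(\xi,|\xi|^2),\qquad IB(\xi)=HB(\xi,|\xi|^2).
$$
We say that a transform *vanishes near $\xi=0$* if $J\times\Omega$ is covered by sets $O$, with frames, on which it is zero for all sufficiently small $\xi$.

For bounded $f$ and $B$, the transforms are ordinary integrals along curves. By Fubini's theorem and continuity in $\xi$, it then suffices that they vanish for almost every $(\tau,y,\xi)$ with $(\tau,y)\in O$ and $\xi$ small.

**Theorem 4.**

*(a) Let $\alpha(v,0)$ be nowhere zero. If $f$ is admissible and $I_\alpha f$ vanishes near $\xi=0$, then $f=0$.*

*(b) If $B$ is bounded and admissible and $IB$ vanishes near $\xi=0$, then $B=d\psi$ for a bounded admissible function $\psi$.*

*Proof.* (a) We have
$$
H_\alpha f(\xi,0)=H_\alpha f(\xi,0)-H_\alpha f(\xi,|\xi|^2).
$$
After pairing with a test function, the right side is $|\xi|^2$ times a smooth function of $\xi$. Hence every homogeneous Taylor term of $H_\alpha f(\xi,0)$ at $\xi=0$ has zero trace-free part.

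For smooth $f$, (2) gives
$$
H_\alpha f(\xi,0)=\int\alpha(v,0)\,f\big(\tau,v,\exp_y(\sigma(v)\xi)\big)\,dv.
$$
The term of degree $k$ is therefore $X^kf_k/k!$, where
$$
f_k(\tau,y)=\int\alpha(v,0)\,\sigma(v)^kf(\tau,v,y)\,dv.
$$
By continuity the same formula holds for distributions. Thus $[X^kf_k]=0$ on $J\times\Omega$, while $f_k=0$ on $J\times\Omega_0$. Pairing with test functions of $\tau$ and applying Lemma 3 gives $f_k=0$ for every $k$.

Since $\sigma'>0$ and $\alpha(v,0)\ne0$, the functions $\alpha(v,0)\sigma(v)^k$ span a dense subspace of $C^\infty(-R,R)$. As $f$ has compact support in $v$, it follows that $f=0$.

(b) Taking $\xi=0$ gives $\int B(\partial_v)\,dv=0$. Therefore
$$
\psi=\int_{-R}^vB(\partial_v)\,dv'
$$
is bounded and admissible. Also $I(d\psi)=\int\partial_v(\Phi_{\xi,|\xi|^2}^*\psi)\,dv=0$. So $\widetilde B=B-d\psi$ is admissible, its transform vanishes near $\xi=0$, and it has no $dv$ component. Write
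$$
\widetilde B=b\,d\tau+\beta,
$$
where $\beta$ is a distributional one-form in the $M_0$ directions.

Let $\varphi_s$ be the geodesic flow on $TM_0$. For smooth forms of this type, (2) gives
$$
H\widetilde B(\xi,0)=\int\sigma'(v)\,\beta\big(\tau,v,\varphi_{\sigma(v)}(y,\xi)\big)\,dv.
$$
The Taylor term of degree $k+1$ is thus $X^k\beta_k/k!$, where $\beta_k=\int\sigma'\sigma^k\beta\,dv$. As in (a), we obtain $[X^k\beta_k]=0$, then $\beta_k=0$ for all $k$, and then $\beta=0$.

By (2), we now have
$$
0=I\widetilde B=|\xi|^2I_\alpha b,\qquad \alpha=\frac1{\rho^2\mu(1+\mu)}.
$$
Hence $I_\alpha b$ vanishes for small $\xi\neq0$, and by continuity at $\xi=0$. Part (a) gives $b=0$. ∎

## 3. From the data to integrals over light rays

### 3.1. Estimates for the direct problem

Write
$$
P=P_{A,q}=\partial_t^2-\Delta_g+2A_0\partial_t-2\langle A',d_x\,\cdot\,\rangle+p,\qquad p\in L^\infty(Q).
$$
Its transpose for the bilinear pairing is $P^t=P_{-A,q}$.

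Let $F\in L^1(0,T;L^2(M))$, $h\in L^2(M)$, and $f\in H^1(\Sigma)$ with $f|_{t=0}=0$. The problem
$$
Pu=F,\qquad u|_\Sigma=f,\qquad u(0)=0,\qquad \partial_tu(0)=h
$$
has a unique solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$, and
$$
\sup_t\big(\|u(t)\|_{H^1}+\|\partial_tu(t)\|_{L^2}\big)+\|\partial_\nu u\|_{L^2(\Sigma)}
\le C\big(\|F\|_{L^1L^2}+\|f\|_{H^1(\Sigma)}+\|h\|_{L^2}\big).\tag{3}
$$
This is [LLT, Theorem 2.1], with the lower-order terms absorbed by Gronwall's inequality. The solution up to time $t$ depends only on the data up to time $t$.

When $h=0$ we also have
$$
\sup_t\|u(t)\|_{L^2}\le C\big(\|F\|_{L^1H^{-1}}+\|f\|_{L^2(\Sigma)}\big).\tag{4}
$$
To see this, solve $P^tw=0$ backwards from a time $t_0$, with $w|_\Sigma=0$, $w(t_0)=0$ and $\partial_tw(t_0)=\overline{u(t_0)}$. Green's formula gives
$$
\|u(t_0)\|_{L^2}^2=\int_0^{t_0}\!\!\int_{\partial M}f\,\partial_\nu w-\int_0^{t_0}\!\!\int_MFw.
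$$
Applying (3) to $w$ proves (4).

### 3.2. Tubes

Consider an open subset of $\mathbb R\times M_0$ with coordinates $(r,z)$ in which $g=dr^2+g_r$, where $g_r$ is a metric in the $z$ variables. Suppose that its intersection with $M$ is
$$
\mathcal T=\{r_-(z)\le r\le r_+(z),\ z\in Z\},
$$
where $Z\subset\mathbb R^{n-1}$ is open and $r_-<r_+$ are smooth. We call $\mathcal T$ a *tube* if its entry face $\{r=r_-\}$ lies in $U'$ and its exit face $\{r=r_+\}$ lies in $V'$.

For $(s,z)\in\mathbb R\times Z$, let $\ell_{s,z}$ be the possibly empty light ray segment
$$
t\mapsto(t,r,z)=(t,s+t,z),\qquad \max(0,r_-(z)-s)\le t\le\min(T,r_+(z)-s).
$$

**Proposition 5.** *Let $\mathcal T$ be a tube.*

*(i) If $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, then $\int_{\ell_{s,z}}(A_2-A_1)=0$ for all $(s,z)$.*

*(ii) If $A_1=A_2$ and $\Lambda^W_{A_1,q_1}=\Lambda^W_{A_2,q_2}$, then $\int_{\ell_{s,z}}(q_2-q_1)\,dt=0$ for almost every $(s,z)$ with $\ell_{s,z}\subset W\cap\{0<t<T\}$. If moreover $[0,T]\times\mathcal T\subset W$, this holds for almost every $(s,z)$.*

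*Proof.* Put $P_j=P_{A_j,q_j}$ and $B=A_2-A_1$. Fix $(s_0,z_0)$ with
$$
r_-(z_0)-T<s_0<r_+(z_0),\qquad s_0\notin\{r_-(z_0),\ r_-(z_0)+T,\ r_+(z_0)-T\}.\tag{5}
$$
For each $z_0$, this omits only finitely many nonempty segments. Let $[t_-,t_+]$ be the time interval of $\ell_{s_0,z_0}$.

Take a real smooth $\chi$, compactly supported in the unit ball of $\mathbb R^n$, with $\int\chi^2=1$. Put
$$
\chi_\delta(s,z)=\delta^{-n/2}\chi\big((s-s_0,z-z_0)/\delta\big).
$$
We first let a frequency $\lambda\to\infty$, and then let $\delta\to0$. The notation $a\lesssim b$ means $\limsup_{\lambda\to\infty}a\le Cb$, with $C$ independent of small $\delta$.

**Step 1: approximate solutions.** For $z$ near $z_0$, extend the components of $A_j$ to bounded Lipschitz functions of $(t,r,z)\in\mathbb R^{n+1}$. Use the same extension for both in case (ii). Let $A_j^\lambda$ be their mollifications at scale $\lambda^{-1/3}$. Then $A_j^\lambda\to A_j$ uniformly and in $H^1_{\rm loc}$, and
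$$
\|A_j^\lambda\|_{W^{1,\infty}}=O(1),\qquad\|A_j^\lambda\|_{W^{3,\infty}}=O(\lambda^{2/3}).
$$
With $L_\pm=\partial_t\pm\partial_r$, solve
$$
L_\pm E_\pm=-A_1^\lambda(L_\pm)E_\pm,\quad E_\pm|_{t=0}=1,\qquad
L_\pm G_\pm=A_2^\lambda(L_\pm)G_\pm,\quad G_\pm|_{t=T}=1.
$$
Write $dV_g=\omega\,dr\,dz$, and set
$$
\begin{aligned}
a_+&=\omega^{-1/2}E_+\chi_\delta(r-t,z),&a_-&=\omega^{-1/2}E_-\chi_\delta(r+t,z),\\
b_+&=\omega^{-1/2}G_+\chi_\delta(r-t,z),&b_-&=\omega^{-1/2}G_-\chi_\delta(r+t-2T,z).
\end{aligned}
$$
Extended by zero outside the tube, these are smooth on $\overline Q$. Define
$$
u^{a}=a_+e^{i\lambda(r-t)}-a_-e^{i\lambda(r+t)},\qquad
w^{a}=b_+e^{-i\lambda(r-t)}-b_-e^{-i\lambda(r+t-2T)}.
$$
Then $u^a|_{t=0}=0$ and $w^a|_{t=T}=0$.

Introduce the norm
$$
\|u\|_\lambda=\sup_t\big(\|u(t)\|_{L^2}+\lambda^{-1}\|d_{t,x}u(t)\|_{L^2}\big).
$$
Using the normalization of $\chi_\delta$, and the coordinates $(t,z)$ on the two faces, we get
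$$
\|u^a\|_\lambda+\|u^a\|_{L^2(\Sigma)}+\lambda^{-1}\|u^a\|_{H^1(\Sigma)}\lesssim1.\tag{6}
$$
The same bound holds for $w^a$ and for each of the four summands.

A direct computation gives $P_1(a_\pm e^{i\lambda(r\mp t)})=e^{i\lambda(r\mp t)}(m_\pm+p_1a_\pm)$, where
$$
m_\pm=\mp2i\lambda\,(A_1-A_1^\lambda)(L_\pm)\,a_\pm+(P_1-p_1)a_\pm.
$$
For fixed $\delta$, the mollification bounds give $\|m_\pm\|_{H^1(Q)}=o(\lambda)$. Moreover, $p_1a_\pm$ converges in $L^2(Q)$.

For $m$ supported in a fixed compact part of the tube, integration by parts in $r$ against $H_0^1(M)$ gives
$$
\|e^{i\lambda r}m\|_{H^{-1}(M)}\le C\lambda^{-1}\|m\|_{H^1(M)}.
$$
Apply this to $m_\pm$, and to smooth $L^2$-approximations of $\lim p_1a_\pm$. For fixed $\delta$ we obtain
$$
\lambda^{-1}\|P_1u^a\|_{L^2(Q)}+\|P_1u^a\|_{L^2H^{-1}}\to0.\tag{7}
$$
The same argument proves (7) for $P_2^tw^a$.

**Step 2: supports.** On all four supports we have $|z-z_0|<\delta$. Up to an error $\delta$, we have $r=s_0+t$ on the supports of $a_+$ and $b_+$. Likewise $r=s_0-t\le s_0$ on that of $a_-$, and $r=s_0+2T-t\ge s_0+T$ on that of $b_-$. For small $\delta$, (5) therefore gives the following facts on $\overline Q$.

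* **(S1)** If $t_->0$ then $a_-=0$, and if $t_+<T$ then $b_-=0$. Hence $u^a=0$ for $t<t_--C\delta$, and $w^a=0$ for $t>t_++C\delta$.
* **(S2)** On the exit face, $u^a=0$ for $t<t_+-C\delta$. On the entry face, $w^a=0$ for $t>t_-+C\delta$.
* **(S3)** $u^a|_\Sigma\in C_c^\infty(\Sigma)$ and $\partial_tu^a|_{t=0}\in C_c^\infty(M^{\rm int})$.
* **(S4)** The supports of $a_-$ and $b_+$ meet only where $t\le\delta$. Those of $a_+$ and $b_-$ meet only where $t\ge T-\delta$. Those of $a_-$ and $b_-$ are disjoint.

In either situation of (ii), the supports of $u^a$ and $w^a$ lie in $W$ for small $\delta$. In the first situation this follows from (S1).

**Step 3: exact solutions.** Let $h=\partial_tu^a|_{t=0}$. Let $f$ equal $u^a$ on the entry face and zero on the rest of $\Sigma$. By (S3), $(f,h)$ is an allowed input. Let $u_j$ be the corresponding solution for $P_j$.

We can write
$$
u_1=u^a+u^{\rm rem}+u^{\rm ref},
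$$
where the last two terms have zero initial data and are defined as follows.

* $P_1u^{\rm rem}=-P_1u^a$, and $u^{\rm rem}|_\Sigma=0$.
* $P_1u^{\rm ref}=0$, and $u^{\rm ref}$ equals $-u^a$ on the exit face and zero on the rest of $\Sigma$.

By (3), (4), (6) and (7),
$$
\|u^{\rm rem}\|_\lambda\to0,\qquad\|u^{\rm ref}\|_\lambda+\|u_1\|_\lambda\lesssim1.\tag{8}
$$
By causality, (S1) and (S2),
$$
u_1=0\ \text{ for }t<t_--C\delta,\qquad u^{\rm ref}=0\ \text{ for }t<t_+-C\delta.\tag{9}
$$

**Step 4: use of the data.** In case (i) put $N=\lambda^{-1}(P_2-P_1)$ and $\zeta=\lambda^{-1}(u_1-u_2)$. In case (ii) put $N=q_2-q_1$ and $\zeta=u_1-u_2$. In both cases,
$$
P_2\zeta=Nu_1,\qquad\|Nu\|_{L^\infty L^2}\le C\|u\|_\lambda\ \text{ for every }u,\tag{10}
$$
and $\zeta$ has zero initial and Dirichlet data.

Equality of the data gives $\zeta|_{t=T}=0$ near $\operatorname{supp}w^a$. Since $f=0$ on the exit face, it also gives $\partial_\nu\zeta=0$ on that face near $\operatorname{supp}w^a$. As $w^a|_{t=T}=0$, Green's formula becomes
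$$
\int_Q(Nu_1)\,w^a=\int_Q\zeta\,P_2^tw^a-\int_{(0,T)\times\{r=r_-\}}\partial_\nu\zeta\;w^a.
$$
By (3), (8) and (10), $\zeta$ is bounded in $L^\infty H_0^1$. So the first term on the right tends to zero by (7).

By (S2), the second term involves only times $t\le t_-+C\delta$. Up to that time, $Nu_1$ is supported in a time interval of length $O(\delta)$, by (9). Applying (3) to the truncated source gives
$$
\|\partial_\nu\zeta\|_{L^2((0,t_-+C\delta)\times\partial M)}\lesssim\delta.
$$
Together with (6), this proves $\big|\int_Q(Nu_1)w^a\big|\lesssim\delta$.

Now expand this integral. The contribution of $u^{\rm rem}$ tends to zero. The contribution of $u^{\rm ref}$ involves a time interval of length $O(\delta)$, by (9) and (S1). The same is true of the terms of $(Nu^a)w^a$ containing $a_-$ or $b_-$, by (S4). By (6), (8) and (10), all these contributions are $\lesssim\delta$. Hence
$$
\Big|\int_QN\big(a_+e^{i\lambda(r-t)}\big)\,b_+e^{-i\lambda(r-t)}\Big|\lesssim\delta.\tag{11}
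$$

**Step 5: the limits.** As $\lambda\to\infty$, the product $E_+G_+$ converges uniformly on $[0,T]\times\mathbb R^n$ to a continuous, nowhere zero function $\Theta$ with $L_+\Theta=B(L_+)\Theta$. Thus (11) gives
$$
\Big|\int K\,\chi_\delta^2\,ds\,dz\Big|\le C\delta,\qquad
K(s,z)=\begin{cases}-2i\int_{\ell_{s,z}}\Theta B&\text{in case (i)},\\[2pt]
\int_{\ell_{s,z}}\Theta\,(q_2-q_1)\,dt&\text{in case (ii)}.\end{cases}
$$

In case (ii), $\Theta$ is constant along each segment. Letting $\delta\to0$ proves the claim whenever $(s_0,z_0)$ is a Lebesgue point of the bounded function $(s,z)\mapsto\int_{\ell_{s,z}}(q_2-q_1)\,dt$.

In case (i), $K$ is continuous, so $K(s_0,z_0)=0$. Since $\Theta B=d\Theta$ along the segment, $\Theta$ has equal values at its two ends. This means that $\exp\int_{\ell_{s_0,z_0}}B=1$.

The function $s\mapsto\int_{\ell_{s,z_0}}B$ is continuous on $\mathbb R$ and vanishes for large $|s|$. We have shown that it lies in $2\pi i\mathbb Z$ outside a finite set. It is therefore identically zero. ∎

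## 4. Proofs of Theorems 1 and 2

### 4.1. Almost every ray decomposes into segments in tubes

Let $d_0$ be one fifth of the injectivity radius of $M_0$. For $p\in M_0$, let $d_p$ be the distance from $p$, and let $O_p=\{2d_0<d_p<3d_0\}$. Take $\varepsilon>0$ so small that $\varepsilon|S(v,\varepsilon^2)|<d_0$ for $|v|\le R$. The map
$$
\Psi(v,y)=\big(v,\ \exp_y(\varepsilon S(v,\varepsilon^2)\nabla^{g_0}d_p(y))\big)
$$
is a diffeomorphism of $(-R,R)\times O_p$ onto an open subset of $\mathbb R\times M_0$. Indeed, in polar coordinates about $p$ it only shifts the radial variable.

On its image define
$$
r(v,x')=\int_0^v\mu(v',\varepsilon^2)\,dv'+\varepsilon d_p(x').
$$
Then
$$
\nabla r=\mu\,\partial_v+\varepsilon\rho^{-2}\nabla^{g_0}d_p=-\partial_{x_1}+O(\varepsilon),\qquad|\nabla r|^2=\mu^2+\varepsilon^2\rho^{-2}=1.\tag{12}
$$
The curves $v\mapsto\Psi(v,y)$ have velocity $\mu^{-1}\nabla r$. Hence $r$ and local coordinates $z$ for $y$ form a coordinate system in which $g=dr^2+g_r$.

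Put $\xi=\varepsilon\nabla^{g_0}d_p(y)$. The curve $v\mapsto\Phi_{\xi,|\xi|^2}(\tau,v,y)$ has spatial projection $\Psi(v,y)$. Along it $dt/dv=1/\mu=dr/dv$. It is therefore the light ray on which $z$ is constant and
$$
r-t=s:=\varepsilon d_p(y)-\tau.\tag{13}
$$

Apply Sard's theorem to the projection of $\partial M\cap\operatorname{im}\Psi$ to $O_p$. For almost every $y$, the curve $\Psi(\cdot,y)$ is transversal to $\partial M$. It begins and ends outside $M$, so it meets $M$ in finitely many disjoint closed segments. By the implicit function theorem and compactness, such a $y$ has a neighbourhood $Z$ for which $M\cap\Psi((-R,R)\times Z)$ is a finite disjoint union of sets $\{r_-(z)\le r\le r_+(z)\}$.

These sets are tubes when $\varepsilon$ is small, uniformly in $p$ and $y$. At an entry point $\langle\nabla r,\nu\rangle<0$, so (12) gives $\partial_\nu x_1>-C\varepsilon$. On the compact set $\partial M\setminus U'$, the function $\partial_\nu x_1$ is bounded above by a negative constant. So entry points lie in $U'$. In the same way, exit points lie in $V'$.

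Thus, for fixed $(p,\varepsilon)$, countably many such $Z$ cover almost all of $O_p$. For $y\in Z$, the part of the ray (13) in $\overline Q$ is a finite union of segments $\ell_{s,z}$ in tubes. The change of variables $(\tau,y)\mapsto(s,z)$ preserves null sets.

We shall also use the following consequence of Fubini's theorem.

> **(F)** Let $O\subset\mathbb R\times M_0$ be open. Suppose that, for every $p$ and every $0<\varepsilon<\varepsilon_0$, a measurable function of $(\tau,y,\xi)$ vanishes at $\xi=\varepsilon\nabla^{g_0}d_p(y)$ for almost every $(\tau,y)\in O$ with $y\in O_p$. Then it vanishes for almost every $(\tau,y,\xi)$ with $(\tau,y)\in O$ and $|\xi|<\varepsilon_0$.

To see this, fix $y$ and use the polar coordinates $p=\exp_y(-d\,\theta)$, with $2d_0<d<3d_0$ and $|\theta|=1$. In these variables $\xi=\varepsilon\theta$.

### 4.2. Proof of Theorem 2

Extend $q=q_2-q_1$ by zero outside $\overline Q$. Its restriction to $J\times(-R,R)\times\Omega$ is admissible, with $\Omega_0=\Omega\setminus\pi(M)$.

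Let $O=J'\times\Omega'\Subset J\times\Omega$. For small $\varepsilon$, the rays with $(\tau,y)\in O$ stay in $\{t+x_1\in J,\ x'\in\Omega\}$, and the tubes with $Z\subset\Omega'$ lie over $\Omega$. If $J=\mathbb R$, these tubes satisfy $[0,T]\times\mathcal T\subset W$. In the other case, the segments of these rays lie in $W\subset\{0<t<T\}$.

Proposition 5(ii) applies in both cases. Summing over the segments and using (F), we find that $\int q\,dt=0$ along almost every ray with $(\tau,y)\in O$ and $\xi$ small. Since $dt=dv/\mu$, the transform $I_{1/\mu}\,q$ vanishes near $\xi=0$. Theorem 4(a) gives $q=0$ in $W$. ∎

### 4.3. Proof of Theorem 1

Let $\psi\in W^{2,\infty}(Q)$ vanish on $\partial Q$. Then $P_{A+d\psi,q}=e^{-\psi}P_{A,q}e^{\psi}$. The substitution $u\mapsto e^{-\psi}u$ preserves the Dirichlet data and both outputs. It also preserves the initial data, because $u|_{t=0}=0$. Hence
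$$
\Lambda_{A+d\psi,q}=\Lambda_{A,q},\tag{14}
$$
which proves sufficiency.

Conversely, suppose $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$. Extend $B=A_2-A_1$ by zero outside $\overline Q$. It is bounded and admissible for $J=\mathbb R$, $\Omega=M_0$ and $\Omega_0=M_0\setminus\pi(M)$. By Proposition 5(i) and Section 4.1, $IB$ vanishes near $\xi=0$.

Theorem 4(b) gives $B=d\psi$ on $\mathbb R^2\times M_0$, where $\psi$ is extended by zero to $|v|\ge R$. Since $B$ is bounded, $\psi$ is Lipschitz. It is locally constant on the complement of $\overline Q$.

This complement is connected. Every point of it can be moved in the $t$ direction into $\{t<0\}$ or $\{t>T\}$, and these two sets are joined through $\{|v|>R\}$. So $\psi$ vanishes outside $\overline Q$, and hence on $\partial Q$. In $Q$ we have $d\psi=B\in W^{1,\infty}$, so $\psi\in W^{2,\infty}(Q)$.

By (14),
$$
\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}=\Lambda_{A_1,q_2}.
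$$
Theorem 2 with $J=\mathbb R$ and $\Omega=M_0$ now gives $q_1=q_2$. ∎
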